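\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}

\title[A short proof of the polygonal recoding theorem]{A short proof of the recoding theorem for polygonal $\Z^2$-subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{subshift, nonexpansive, closing, recoding}

\begin{document}

\begin{abstract}
Franks and Kra proved that an infinite $\Z^2$-subshift with finitely many nonexpansive rays, all rational and closing, can be recoded to have a coding polygon whose edges point in exactly the nonexpansive directions. We give a short, self-contained proof by applying to the coding relation an argument from the ideal theory of Pr\"ufer, Krull, and Lorenzen. The proof shows that every convex integer polygon with these edge directions can be used. As a consequence, minimal recoding polygons need not be unique.
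\end{abstract}
\maketitle

\section{Introduction}

A \emph{$\Z^2$-subshift} is a closed, translation invariant set of colorings of $\Z^2$ by a finite alphabet. In many subshifts the colors on one set of sites determine, or \emph{code}, the colors on another. The standard example is the Ledrappier shift~\cite{ledrappier}, whose elements are the colorings $x\colon\Z^2\to\Z/2\Z$ with
\[
x(i,j)+x(i+1,j)+x(i,j+1)=0\quad\text{for all }i,j.
\]
Here any two vertices of the triangle $(0,0),(1,0),(0,1)$ code the third. Franks and Kra~\cite{FK} call a convex integer polygon a \emph{coding polygon} if each vertex is coded by the remaining lattice points of the polygon, and they call a shift with such a polygon \emph{polygonal}.

A ray is \emph{nonexpansive} if the half plane on its left fails to code the whole plane. Each nonexpansive ray must appear as an edge direction of every coding polygon. It must also be \emph{closing}: the half plane, together with a long block in the next lattice line, codes all of that line. The main theorem of~\cite{FK} says that these are the only constraints on the edge directions, provided that we may pass to a \emph{recoding}, in which each site records the original colors in a fixed finite window. (Precise definitions are in Section~\ref{sec:background}.)

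\begin{thm}[{Franks and Kra~\cite[Theorems 1.2 and 5.12]{FK}}]\label{thm:FK}
Let $X$ be an infinite $\Z^2$-subshift that has only finitely many nonexpansive rays, all rational and closing. Then some recoding of $X$ has a coding polygon whose oriented edges point in exactly the nonexpansive directions of $X$.
\end{thm}

The proof in~\cite[Sections 4 and 5]{FK} presents $X$ as the spacetime of an endomorphism and uses the theory of light cones from~\cite{CFK}. It straightens the edges of a light cone by successive recodings, deduces a weak coding property for each corner, and recodes again to strengthen that property. The case of two opposite rays needs a separate argument. This is the only earlier proof that we know. Salo~\cite{salo} records a related equivalence, between being closing on both sides in every direction and having some coding polygon, and credits it to~\cite{FK} and to work of Guillon, Kari, and Zinoviadis that we have not seen. That statement does not prescribe the edges.

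Our proof uses no spacetimes, light cones, or growth estimates, and it needs no separate case for two rays. Beyond compactness, its only tool is Farkas' lemma in the plane. It also gives more.

\begin{thm}\label{thm:all}
A convex integer polygon $\cP$ is a coding polygon for some recoding of a $\Z^2$-subshift $X$ if and only if every nonexpansive ray of $X$ is closing and positively parallel to an edge of $\cP$. In this case there is a recoding in which each vertex of $\cP$ is coded by the adjacent vertices alone.
\end{thm}

The main step is the following observation. Suppose that each of the sets $A+\N u$ and $A-\N u$ codes the origin after a recoding. Then so does $A$ (Lemma~\ref{lem:sign}). A set that fails to code the origin in every recoding can therefore be enlarged, one direction at a time, until it contains a half plane, without ever coding the origin. That half plane is nonexpansive, and closing rules out the borderline case in which $A$ meets the parallel line through the origin.

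The enlargement argument comes from commutative algebra. On finite sets, coding is an \emph{equivariant system of ideals} in the terminology of Coquand, Lombardi, and Neuwirth~\cite{CLN}, and allowing recodings corresponds to Pr\"ufer's procedure~\cite{prufer} for making such a system cancellative. Lemma~\ref{lem:sign} and Proposition~\ref{prop:monoid} adapt Lorenzen's treatment~\cite{L39,L50} of Krull's theorem that an integrally closed domain is an intersection of valuation rings. What we believe to be new is the application to subshifts. We prove everything needed directly, and assume no result from these papers or from~\cite{CFK,FK}.

Theorem~\ref{thm:FK} follows from Theorem~\ref{thm:main} and Remark~\ref{rem:infinite}, and Theorem~\ref{thm:all} from Propositions~\ref{prop:sufficient} and~\ref{prop:necessary}. In Example~\ref{ex:pentagons} we use Theorem~\ref{thm:all} to show that minimal recoding polygons need not be unique up to translation, answering~\cite[Question 7.1]{FK}.

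\section{Background on coding}\label{sec:background}

The definitions in this section are those of~\cite{BL,FK}, in slightly different notation. We write $\N=\{0,1,2,\dots\}$ and $A+B=\{a+b\colon a\in A,\ b\in B\}$.

\subsection{Shifts and their recodings}
Throughout, $\cA$ is a finite alphabet and $X\subset\cA^{\Z^2}$ is a nonempty subshift. For $A,B\subset\Z^2$, we say that $A$ \emph{codes} $B$ if any two elements of $X$ that agree on $A$ also agree on $B$. This relation is transitive and invariant under integer translations. Consequently, for every $C\subset\Z^2$,
\begin{equation}\label{eq:add}
A\text{ codes }B\quad\Longrightarrow\quad A+C\text{ codes }B+C.
\end{equation}

\begin{lemma}\label{lem:compact}
If $A$ codes a finite set $B$, then some finite subset of $A$ codes $B$.
\end{lemma}

\begin{proof}
The pairs $(x,x')\in X\times X$ that differ somewhere on $B$ form a compact set, which is covered by the open sets $\{x(a)\ne x'(a)\}$ with $a\in A$. Take a finite subcover.
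\end{proof}

Let $F\subset\Z^2$ be finite and nonempty. The \emph{recoding of $X$ via $F$} is the subshift $X_F$, isomorphic to $X$, that consists of the colorings $u\mapsto(x(u+f))_{f\in F}$ with $x\in X$. Up to the names of the letters, these are the recodings of~\cite{FK}. By definition,
\begin{equation}\label{eq:recode}
A\text{ codes }B\text{ in }X_F\quad\Longleftrightarrow\quad A+F\text{ codes }B+F\text{ in }X.
\end{equation}
Unless another shift is named, coding refers to $X$.

\subsection{Nonexpansive and closing rays}
We consider rays up to translation, and name a ray by a nonzero vector $e\in\R^2$ giving its direction. Rays or oriented segments with the same direction are \emph{positively parallel}. The lattice points to the left of $e$ form the half plane
\[
H_e=\{u\in\Z^2\colon\det(e,u)>0\}.
\]

\begin{defn}
The ray $e$ is \emph{expansive} if $H_e$ codes $\Z^2$, and \emph{nonexpansive} otherwise. A nonexpansive ray is \emph{closing} if it has rational slope and, with $e$ chosen to be a primitive integer vector, there is $N\ge1$ such that $H_e$ together with any $N$ consecutive points of $\Z e$ codes $\Z e$.
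\end{defn}

For expansiveness it does not matter whether the half plane is open or closed, or where its boundary lies, since any two such half planes contain integer translates of each other.

\subsection{Polygons}
A \emph{polygon} $\cP$ is always convex, has its vertices in $\Z^2$, and has its edges oriented counterclockwise. As in~\cite{FK}, a segment counts as a polygon with two opposite edges. We call $\cP$ a \emph{coding polygon} if $(\cP\cap\Z^2)\setminus\{v\}$ codes $v$ for every vertex $v$.

If $v'$ and $v''$ are the vertices adjacent to $v$ (they coincide for a segment), set
\[
A_v=\{v'-v,\ v''-v\}.
\]
The function $\det(e,\cdot)$ attains its minimum over $\cP$ either along an edge positively parallel to $e$ or, if there is no such edge, at a single vertex. Thus
\begin{equation}\label{eq:edge}
\text{if an edge is positively parallel to $e$, then no $A_v$ lies in $H_e$.}
\end{equation}

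We use \emph{Farkas' lemma} over the rationals (see~\cite[Chapter 7]{schrijver}) in the following form. Given $b,e_1,\dots,e_m\in\Z^2$, either $kb\in\N e_1+\dots+\N e_m$ for some integer $k\ge1$, or there is $w\in\Z^2$ such that $\det(b,w)>0$ and $\det(e_i,w)\le0$ for all $i$.

\section{Coding after a recoding}\label{sec:determining}

\subsection{Determining sets}

\begin{defn}
A set $A\subset\Z^2$ is \emph{determining} if $A+F$ codes $F$ for some finite nonempty $F\subset\Z^2$. We call such an $F$ a \emph{window} for $A$.
\end{defn}

By~\eqref{eq:recode}, $F$ is a window for $A$ exactly when $A$ codes $0$ in $X_F$. By~\eqref{eq:add}, if $F$ is a window for $A$, then so is $F+G$ for any finite nonempty $G$. Hence \emph{finitely many determining sets have a common window}, namely the sum of their windows.

\begin{lemma}\label{lem:sign}
Let $A\subset\Z^2$ and $u\in\Z^2$. If both $A+\N u$ and $A-\N u$ are determining, then $A$ is determining.
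\end{lemma}

\begin{proof}
Let $G$ be a common window. By Lemma~\ref{lem:compact}, there is $n$ such that each of the sets
\[
A+G+\{0,u,\dots,nu\}\quad\text{and}\quad A+G+\{0,-u,\dots,-nu\}
\]
codes $G$. Put $F=G+\{ku\colon -n\le k\le n\}$. Then $A+F$ contains the translate by $ku$ of the first set when $-n\le k\le0$, and of the second set when $0\le k\le n$. So $A+F$ codes $G+ku$ whenever $|k|\le n$. That is, $A+F$ codes $F$.
\end{proof}

A \emph{total monoid} is a set $M\subset\Z^2$ that is closed under addition and satisfies $M\cup(-M)=\Z^2$.

\begin{prop}\label{prop:monoid}
A set $A\subset\Z^2$ is determining if and only if $A+M$ codes $0$ for every total monoid $M$.
\end{prop}

\begin{proof}
Suppose that $A$ is not determining. List the elements of $\Z^2$ as $u_1,u_2,\dots$ and put $M_0=\{0\}$. Applying Lemma~\ref{lem:sign} to $A+M_{k-1}$, we can inductively choose $M_k$ to be one of $M_{k-1}+\N u_k$ and $M_{k-1}-\N u_k$ so that $A+M_k$ is not determining. The increasing union $M=\bigcup_kM_k$ is a total monoid. If $A+M$ coded $0$, then by Lemma~\ref{lem:compact} some $A+M_k$ would code $0$, and so would be determining with window $\{0\}$. Hence $A+M$ does not code $0$.

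Conversely, let $F$ be a window for $A$ and let $M$ be a total monoid. The relation $u'-u\in M$ is transitive and total, so the finite set $F$ has an element $f$ with $F-f\subset M$. Then $A+M$ contains $A+F-f$, which codes $F-f$ and in particular codes $0$.
\end{proof}

\subsection{Where closing enters}

\begin{prop}\label{prop:halfplane}
Assume that every nonexpansive ray of $X$ is closing. If a nonempty set $A\subset\Z^2$ is not determining, then $A\subset H_e$ for some nonexpansive ray $e$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:monoid}, there is a total monoid $M$ such that $A+M$ does not code $0$. In particular $0\notin A+M$. So every $a\in A$ satisfies $-a\notin M$, and therefore $A\subset M$.

We first find $e\ne0$ such that
\begin{equation}\label{eq:sandwich}
H_e\subset M\subset\{u\colon\det(e,u)\ge0\}.
\end{equation}
Fix $a_0\in A$. No vector $-ka_0$ with $k\ge1$ lies in $M$, as otherwise $-a_0=-ka_0+(k-1)a_0$ would. By Farkas' lemma, each finite subset of $M$ lies in $\{u\colon\det(e,u)\ge0\}$ for some unit vector $e$. By compactness of the circle, a single $e$ works for all of $M$. If $u\in H_e$, then $-u\notin M$ and so $u\in M$. This proves~\eqref{eq:sandwich}.

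The set $A+M$ contains $a_0+H_e$ and does not code $0$, so $e$ is nonexpansive. It is therefore closing, and we rescale it to be a primitive integer vector.

Suppose that some $a\in A$ is not in $H_e$. Since $a\in M$, we have $a\in\Z e$ by~\eqref{eq:sandwich}, and so $A+M$ contains $a+H_e=H_e$. Since $M$ contains $e$ or $-e$, the set $A+M$ also contains one of the half lines $a+\N e$ and $a-\N e$. As $e$ is closing, $A+M$ codes $\Z e$ and hence $0$, a contradiction.
\end{proof}

\section{Recoding to a polygonal shift}\label{sec:polygons}

\subsection{Producing a coding polygon}

\begin{prop}\label{prop:sufficient}
Assume that every nonexpansive ray of $X$ is closing and positively parallel to an edge of the polygon $\cP$. Then there is a recoding of $X$ in which each vertex of $\cP$ is coded by the adjacent vertices. In particular, $\cP$ is a coding polygon for this recoding.
\end{prop}

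\begin{proof}
By~\eqref{eq:edge} and Proposition~\ref{prop:halfplane}, each of the sets $A_v$ is determining. Let $F$ be a common window. In $X_F$ the set $A_v$ codes $0$, and so $\{v',v''\}=A_v+v$ codes $v$, for every vertex $v$.
\end{proof}

It remains to see that the nonexpansive directions fit together to form a polygon. The counting step below is the classical one of Morse and Hedlund~\cite{MH}, and the polygon is assembled from its edges as in~\cite{FK}.

\begin{lemma}\label{lem:polygon}
Assume that $X$ has exactly $m$ nonexpansive rays, where $1\le m<\infty$, and that all of them are closing. Then there is a polygon whose edges point in exactly these $m$ directions.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m\in\Z^2$ be direction vectors for the rays. We claim that $\sum n_ie_i=0$ for some positive integers $n_i$. If not, Farkas' lemma with $b=-\sum e_i$ gives $w\in\Z^2$ such that $\det(e_i,w)\le0$ for all $i$ and $\det(e_j,w)<0$ for some $j$. As $w$ lies in no $H_{e_i}$, Proposition~\ref{prop:halfplane} shows that $\{w\}$ is determining. So $F+w$ codes $F$ for some finite nonempty $F$.

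It follows that $X$ induces the same finite number of colorings on $F\cup(F+w)$ as on $F+w$, and hence as on $F$. Therefore $F$ also codes $F+w$. By iteration, $F+z-kw$ codes $F+z$ for all $z\in\Z^2$ and $k\in\N$. For each $z$, the set $F+z-kw$ lies in $H_{e_j}$ once $k$ is large. Thus $H_{e_j}$ codes $\Z^2$, and this contradiction proves the claim.

Now place the vectors $n_ie_i$ end to end, in the counterclockwise order of their directions. They sum to zero, so $m\ge2$ and the path closes. If $m=2$, it traces a segment. If $m\ge3$, the vectors are not all parallel, and having sum zero they lie in no closed half plane bounded by a line through $0$. So the path turns left by less than $\pi$ at each vertex and by $2\pi$ in total, and it bounds a convex polygon.
\end{proof}

\begin{thm}\label{thm:main}
If the set of nonexpansive rays of $X$ is finite and nonempty and each of them is closing, then some recoding of $X$ has a coding polygon whose edges point in exactly the nonexpansive directions.
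\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:sufficient} to the polygon of Lemma~\ref{lem:polygon}.
\end{proof}

\begin{remark}\label{rem:infinite}
To deduce Theorem~\ref{thm:FK}, we need to know that an infinite shift has a nonexpansive ray. This fact is due to Boyle and Lind~\cite{BL}, and it also follows from Proposition~\ref{prop:halfplane}. If all rays are expansive, then the four singletons $\{(\pm1,0)\}$ and $\{(0,\pm1)\}$ are determining. A common window $F$ codes its four neighboring translates, and hence all of $\Z^2$. So $X$ is finite.
\end{remark}

\subsection{The converse and minimal polygons}
The proof of Theorem~\ref{thm:FK} is now complete. The other half of Theorem~\ref{thm:all} is the easier one and is contained in~\cite[Section 3]{FK}. We include a proof along the same lines.

\begin{prop}\label{prop:necessary}
If $\cP$ is a coding polygon for a recoding of $X$, then every nonexpansive ray of $X$ is closing and positively parallel to an edge of $\cP$.
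\end{prop}

\begin{proof}
By hypothesis, $B_v=((\cP-v)\cap\Z^2)\setminus\{0\}$ is determining for each vertex $v$.

Suppose that no edge is positively parallel to $e$. Then for some vertex $v$ and some $\delta>0$ we have $\det(e,\cdot)\ge\delta$ on $B_v$. Write $K_c=\{u\in\Z^2\colon\det(e,u)\ge c\}$. Proposition~\ref{prop:monoid} with $M=K_0$ shows that $K_\delta$ codes $0$. Translating, $K_{c+\delta}$ codes each point of $K_c$, for every $c\in\R$. Hence $K_\delta\subset H_e$ codes $\Z^2$, and $e$ is expansive.

A nonexpansive ray is therefore positively parallel to an edge, say the edge from $v$ to $v'$. Let $e$ be its primitive direction vector, and consider the total monoids $M^\pm=H_e\cup(\pm\N e)$. We have
\[
B_v+M^+\subset M^+\setminus\{0\}\quad\text{and}\quad B_{v'}+M^-\subset M^-\setminus\{0\}.
\]
By Proposition~\ref{prop:monoid} and Lemma~\ref{lem:compact}, there is $N$ such that both $H_e\cup\{e,\dots,Ne\}$ and $H_e\cup\{-e,\dots,-Ne\}$ code $0$. Thus $H_e$ together with $N$ consecutive points of $\Z e$ codes the next point on either side, and by induction all of $\Z e$.
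\end{proof}

This recovers the description of the polygons with fewest edges given in~\cite[Theorems 1.1 and 5.13]{FK}.

\begin{cor}\label{cor:fewest}
Let $X$ be infinite, and let $\cP$ have the fewest edges among all coding polygons for recodings of $X$. Then the edges of $\cP$ point in exactly the nonexpansive directions of $X$, and these are all closing.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:necessary}, the nonexpansive rays are closing and occur among the edge directions of $\cP$. If $\cP$ had any other edge, Theorem~\ref{thm:FK} would give a polygon with fewer edges.
\end{proof}

A polygon that is minimal under inclusion among those in Corollary~\ref{cor:fewest} is called a \emph{minimal recoding polygon}. Minimal recoding triangles are unique up to translation~\cite[Corollary 5.14]{FK}. This fails for pentagons.

\begin{example}\label{ex:pentagons}
Let $\cP$ and $\cP'$ be the pentagons with vertex sets
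\begin{align*}
V&=\{(0,0),(1,0),(5,2),(4,3),(1,3)\},\\
V'&=\{(0,0),(2,0),(4,1),(2,3),(1,3)\}.
\end{align*}
Both have edge directions $(1,0)$, $(2,1)$, $(-1,1)$, $(-1,0)$, $(-1,-3)$. Let $X$ consist of all $x\colon\Z^2\to\Z/2\Z$ such that $\sum_{v\in V}x(u+v)=0$ for every $u\in\Z^2$. Then $\cP$ is a coding polygon for $X$.

Each of the five directions is nonexpansive. Indeed, choose lattice coordinates in which a given edge runs from $(0,0)$ to $(k,0)$, with the other vertices above it. The defining relations then prescribe $x(i,j)+x(i+k,j)$ in terms of the rows above row $j$. Fill the rows $j>0$ with zeros and the row $j=0$ with ones, and solve for the lower rows one at a time. This gives a nonzero element of $X$ that vanishes on the half plane $j>0$. Its vertical translates are distinct, so $X$ is infinite.

By Theorem~\ref{thm:all}, the polygons in Corollary~\ref{cor:fewest} are exactly the pentagons with these five edge directions. If the edges of such a pentagon are $n_1,\dots,n_5$ times the listed vectors, then its height is $3n_5$, and
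\[
n_2+n_3=3n_5,\qquad n_1+2n_2=n_3+n_4+n_5.
\]
For height $3$, the pair $(n_2,n_3)$ is $(2,1)$ or $(1,2)$, and the lengths $(n_1,n_4)$ of the bottom and top edges are accordingly $(t,t+2)$ or $(t+1,t)$, with $t\ge1$. These lengths determine the pentagon up to translation. A pentagon of this family inside $\cP$ or $\cP'$ has height $3$, so its bottom and top edges lie in those of the larger one. The lengths $(1,3)$ for $\cP$ and $(2,1)$ for $\cP'$ are both coordinatewise minimal in our list. Hence $\cP$ and $\cP'$ are minimal recoding polygons for $X$, and they are not translates of each other.
\end{example}

\section{Further directions}

Franks and Kra ask about higher dimensional versions of their results~\cite[Question 7.5]{FK}. The proofs of Lemma~\ref{lem:sign} and Proposition~\ref{prop:monoid} apply unchanged in $\Z^d$. Thus a convex integer polytope $\cP$ is coding for some recoding of a $\Z^d$-subshift if and only if
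\[
\bigl((\cP\cap\Z^d)\setminus\{v\}\bigr)+M\quad\text{codes}\quad v
\]
for every vertex $v$ and every total monoid $M\subset\Z^d$. In the plane, closing turns this into a condition on half planes because the boundary of a half plane is a line. In higher dimensions the boundary carries many total monoids of its own.

\begin{question}
For $d\ge3$, which sets of half spaces occur as the nonexpansive half spaces of a $\Z^d$-subshift with a coding polytope? Does this set determine which polytopes are coding for some recoding, as it does when $d=2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BL}
{\sc M.~Boyle \& D.~Lind}.
Expansive subdynamics.
{\em Trans. Amer. Math. Soc.} {\bf 349} (1997), no. 1, 55--102.

\bibitem{CLN}
{\sc T.~Coquand, H.~Lombardi, \& S.~Neuwirth}.
Lattice-ordered groups generated by an ordered group and regular systems of ideals.
{\em Rocky Mountain J. Math.} {\bf 49} (2019). {\tt arXiv:1701.05115}

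\bibitem{CFK}
{\sc V.~Cyr, J.~Franks, \& B.~Kra}.
The spacetime of a shift endomorphism.
{\em Trans. Amer. Math. Soc.} {\bf 371} (2019), no. 1, 461--488.

\bibitem{FK}
{\sc J.~Franks \& B.~Kra}.
Polygonal $\Z^2$-subshifts.
{\em Proc. London Math. Soc.} {\bf 121} (2020). {\tt arXiv:1901.10432}. (Statement numbers follow the revised arXiv text.)

\bibitem{ledrappier}
{\sc F.~Ledrappier}.
Un champ markovien peut \^etre d'entropie nulle et m\'elangeant.
{\em C. R. Acad. Sci. Paris} {\bf 287} (1978), 561--563.

\bibitem{L39}
{\sc P.~Lorenzen}.
Abstrakte Begr\"undung der multiplikativen Idealtheorie.
{\em Math. Z.} {\bf 45} (1939), 533--553.

\bibitem{L50}
{\sc P.~Lorenzen}.
\"Uber halbgeordnete Gruppen.
{\em Math. Z.} {\bf 52} (1950), 483--526.

\bibitem{MH}
{\sc M.~Morse \& G.~A.~Hedlund}.
Symbolic dynamics.
{\em Amer. J. Math.} {\bf 60} (1938), 815--866.

\bibitem{prufer}
{\sc H.~Pr\"ufer}.
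Untersuchungen \"uber Teilbarkeitseigenschaften in K\"orpern.
{\em J. Reine Angew. Math.} {\bf 168} (1932), 1--36.

\bibitem{salo}
{\sc V.~Salo}.
A note on directional closing. {\tt arXiv:1902.02076}

\bibitem{schrijver}
{\sc A.~Schrijver}.
{\em Theory of linear and integer programming.}
Wiley, Chichester, 1986.

\end{thebibliography}
\end{document}
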